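\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mdim}{{\rm mdim}}
\newcommand{\mdimL}{{\rm mdim}_{\rm L}}
\newcommand{\mdimH}{{\rm mdim}_{\rm H}}
\newcommand{\mdimM}{{\rm mdim}_{\rm M}}
\newcommand{\Wdim}{{\rm Wdim}}
\newcommand{\Ldim}{{\rm Ldim}}
\newcommand{\Tdim}{{\rm Tdim}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bR}{{\mathbb R}}
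\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal Hurewicz inequality for mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to a factor map between actions of an infinite amenable group a topological invariant, the light conditional mean dimension, and show that it bounds the increase of mean dimension from the factor to the extension. When the factor has finite mean dimension, the bound becomes an equality after a suitable base change. The invariant is dominated by the conditional mean dimension and by a conditional mean Hausdorff dimension. This strengthens the inequalities of Liang and of Huo, Ouyang, Shi and Tsukamoto. We also show that conditional mean dimension can exceed conditional metric mean dimension.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a countably infinite amenable group. A {\it dynamical system} is a continuous action of $\Gamma$ on a compact metrizable space, and a {\it factor map} $\pi\colon X\to Y$ is a continuous equivariant surjection between two of them. If $\gamma\colon Y'\to Y$ is a second factor map, the fiber product
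$$X\times_YY'=\{(x,y')\in X\times Y':\pi(x)=\gamma(y')\}$$
is an extension of $Y'$ with the same fibers as $\pi$. We call it a {\it base change} of $\pi$.

Mean dimension \cite{Gromov99, LW00} is the dynamical counterpart of covering dimension. A map between compacta satisfies Hurewicz's inequality $\dim X\le \dim Y+\sup_y\dim\pi^{-1}(y)$, and Tsukamoto asked whether the same holds for mean dimension \cite[Problem 4.8]{Tsukamoto08}. He later found a counterexample \cite{Tsukamoto22}, and Shi showed that the failure is widespread \cite{Shi24}. So the fiber term has to be replaced by something larger.

Two replacements are known. Liang introduced the conditional mean dimension and proved \cite[Theorem 1.2]{Liang22}
\begin{equation}\label{Liang}
\mdim(X)\le\mdim(Y)+\mdim(X|Y).
\end{equation}
He also defined the conditional metric mean dimension with respect to a compatible metric $\rho$ on $X$. Following the special cases in \cite{ST23, TsukamotoII}, Huo, Ouyang, Shi and Tsukamoto recently proved, for $\Gamma=\bZ$, that \cite{HOST26}
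\begin{equation}\label{HOST}
\mdim(X)\le\mdim(Y)+\mdimM(X|Y,\rho).
\end{equation}
Neither conditional term increases under base change (use the maximum metric on the fiber product). Thus each of them bounds the increase of mean dimension for all base changes of $\pi$ at once. This suggests the following question.

\begin{question}\label{main question}
Given $\pi\colon X\to Y$, what is the least $c$ such that $\mdim(X\times_YY')\le\mdim(Y')+c$ for every extension $Y'$ of $Y$?
\end{question}

In Section 2 we define the {\it light conditional mean dimension} $\mdimL(X|Y)$. It counts the real functions per group element that are needed to cut the fibers of $\pi$ into pieces whose connected components are small. In Section 3 we show that it answers Question \ref{main question} whenever $\mdim(Y)<\infty$, which is the only case in which a Hurewicz inequality says anything.

\begin{theorem}\label{main}
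Let $\pi\colon X\to Y$ be a factor map.
\begin{enumerate}
\item We have $\mdim(X)\le\mdim(Y)+\mdimL(X|Y)$. More generally, for every extension $Y'$ of $Y$,
$$\mdim(X\times_YY')\le\mdim(Y')+\mdimL(X|Y).$$
\item If $\mdim(Y)<\infty$, then $Y$ has an extension $Y'$ with $\mdim(Y')<\infty$ and
$$\mdim(X\times_YY')=\mdim(Y')+\mdimL(X|Y).$$
\end{enumerate}
\end{theorem}

Part (1) follows the quasi-tiling argument of \cite{Liang22}, which goes back to \cite[Theorem 4.6]{Tsukamoto08}. Part (2) shows that no bound which survives base change can do better, for any given map $\pi$. Its key step is Proposition \ref{recycling}. There we replace an approximation of the base by $m$ auxiliary real coordinates, and then reuse the same $m$ coordinates on every tile of a large F{\o}lner set, so that their cost disappears in the mean.

In Section 4 we compare $\mdimL(X|Y)$ with metric quantities. For this we use a conditional version $\mdimH(X|Y,\rho)$ of the mean Hausdorff dimension of Lindenstrauss and Tsukamoto \cite{LT19}.

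\begin{theorem}\label{comparison}
For every factor map $\pi\colon X\to Y$ and every compatible metric $\rho$ on $X$, we have $\mdimL(X|Y)\le\mdim(X|Y)$ and
$$\mdimL(X|Y)\le\mdimH(X|Y,\rho)\le\mdimM(X|Y,\rho).$$
\end{theorem}

No finiteness assumption on $Y$ is made here. Hence Theorem \ref{main} contains both \eqref{Liang} and \eqref{HOST}. It also gives the following sharpening of \eqref{HOST}, valid for all infinite amenable groups.

\begin{corollary}\label{Hausdorff Hurewicz}
For every factor map $\pi\colon X\to Y$ and every compatible metric $\rho$ on $X$,
$$\mdim(X)\le\mdim(Y)+\mdimH(X|Y,\rho).$$
\end{corollary}

When $Y$ is a point and $\Gamma=\bZ$, this is the bound of mean dimension by mean Hausdorff dimension from \cite{LT19}. Our proof does not use \eqref{HOST}. The waist inequality behind \eqref{HOST} concerns covering numbers at one scale, whereas Hausdorff covers involve many scales at once. The two proofs do share an idea: \cite{HOST26} obtains a quantitative avoidance statement from Morse theory, and our Proposition \ref{avoidance} is also an avoidance statement proved by counting negative directions of a Hessian.

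In Section 5 we give an example in which Theorem \ref{main} and Corollary \ref{Hausdorff Hurewicz} yield the true value $\mdim(X)=1$, while the right-hand sides of \eqref{Liang} and \eqref{HOST} are at least $3/2$. We also give an at most two-to-one factor map with $\mdim(X|Y)>0$. This answers \cite[Question 4.4]{Liang22} in the negative.

\section{Light conditional mean dimension}

In this section we define the invariant and prove the estimate on which both theorems rest. A {\it compactum} is a compact metrizable space, all maps are continuous, and $\|\cdot\|$ is the maximum norm.

\subsection{Amenable groups}
Let $\cF(\Gamma)$ be the set of nonempty finite subsets of $\Gamma$. For $K\in\cF(\Gamma)$ and $\delta>0$, let $\cB(K,\delta)$ consist of those $F\in\cF(\Gamma)$ for which at least $(1-\delta)|F|$ elements $t\in F$ satisfy $Kt\subseteq F$. A statement holds for {\it sufficiently invariant} $F$ if it holds on some $\cB(K,\delta)$. The symbols $\lim_F$, $\varliminf_F$ and $\varlimsup_F$ refer to this filter. Since $\Gamma$ is infinite, $\lim_F|F|=\infty$. By the Ornstein--Weiss lemma \cite[Theorem 6.1]{LW00}, $\lim_F\varphi(F)/|F|$ exists for every nonnegative, monotone, subadditive function $\varphi$ on $\cF(\Gamma)$ that is invariant under right translations.

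We use the quasi-tiling theorem \cite{OW87}, \cite[Theorem 4.36]{KL16} in the following form.

\begin{lemma}\label{tiling}
Let $\cG\subseteq\cF(\Gamma)$ be closed under right translations and meet every $\cB(K,\delta)$, and let $\tau>0$. There are $F_1,\dots,F_r\in\cG$, each containing $e_\Gamma$, such that for every sufficiently invariant $A$ there are finite sets $D_1,\dots,D_r$ with
$$F_jD_j\subseteq A,\qquad \sum_j|F_j||D_j|\le(1+\tau)|A|,\qquad \Big|A\setminus\bigcup_jF_jD_j\Big|\le\tau|A|.$$
\end{lemma}

Indeed, the cited theorem allows as tiles any sufficiently long chain $e_\Gamma\in F_1\subseteq F_2\subseteq\cdots$ in which each set is sufficiently invariant relative to the previous one. The family $\cG$ contains such chains, because for $\delta<1$ each member of $\cB(K,\delta)$ has a right translate containing $K$.

\subsection{Light maps}
A map is {\it light} if its fibers are totally disconnected. We need three classical facts about a compactum $M$.
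\begin{enumerate}
\item[(D1)] Let $\phi\colon M\to T$ be a map to a compactum. Collapsing each component of each fiber of $\phi$ to a point gives a compactum $M'$, and the induced map $M'\to T$ is light. Light maps do not lower dimension \cite[Theorem VI 7]{HW41}, so $\dim M'\le\dim T$.
\item[(D2)] If $\dim M\le n$, then light maps are dense in $C(M,\bR^n)$ \cite{Hurewicz33}.
\item[(D3)] If $\dim M\le n$, then maps omitting $0$ are dense in $C(M,\bR^{n+1})$ \cite[Theorem VI 1]{HW41}.
\end{enumerate}

Let $\theta$ be a continuous pseudometric on $M$. We call a map $\phi$ on $M$ {\it $(\theta,\eps)$-light} if every connected set on which $\phi$ is constant has $\theta$-diameter less than $\eps$. This property is stable in the following sense.

\begin{lemma}\label{stability}
Let $M_1\supseteq M_2\supseteq\cdots$ be compacta, $\theta$ a continuous pseudometric on $M_1$, and $\phi$ a map from $M_1$ to a metric space that is $(\theta,\eps)$-light on $\bigcap_nM_n$. Then for some $n$, every connected $C\subseteq M_n$ with $\diam\phi(C)\le1/n$ has $\theta$-diameter less than $\eps$.
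\end{lemma}

\begin{proof}
Otherwise choose a counterexample $C_n$ for each $n$. A subsequence of the closures converges in the Hausdorff metric. The limit is a connected subset of $\bigcap_nM_n$ of $\theta$-diameter at least $\eps$ on which $\phi$ is constant, a contradiction.
\end{proof}

\subsection{The invariant}
Let $\pi\colon X\to Y$ be a map between compacta and $\rho$ a compatible metric on $X$. Following \cite{Liang22}, $\Wdim_\eps(X|Y,\rho)$ is the least dimension of a polyhedron $P$ admitting a map $f\colon X\to P$ such that all fibers of $(f,\pi)$ have diameter less than $\eps$. For a factor map put $\rho_F(x,x')=\max_{s\in F}\rho(sx,sx')$. Then \cite[Proposition 2.5]{Liang22}
$$\mdim(X|Y)=\sup_{\eps>0}\lim_F\frac{\Wdim_\eps(X|Y,\rho_F)}{|F|}.$$
When $Y$ is a point we drop it from the notation, and this formula gives $\mdim(X)$.

\begin{definition}
Let $\Ldim_\eps(X|Y,\rho)$ be the least $k\ge0$ for which there is a map $g\colon X\to\bR^k$ such that $(g,\pi)$ is $(\rho,\eps)$-light. The {\it light conditional mean dimension} of a factor map $\pi\colon X\to Y$ is
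$$\mdimL(X|Y):=\sup_{\eps>0}\lim_F\frac{\Ldim_\eps(X|Y,\rho_F)}{|F|}.$$
\end{definition}

The function $F\mapsto\Ldim_\eps(X|Y,\rho_F)$ is monotone and invariant under right translations. It is subadditive, as one sees by concatenating the maps $g$. So the limit exists. Compatible metrics are uniformly equivalent, so the supremum does not depend on $\rho$. If $\pi$ is light, then $\mdimL(X|Y)=0$.

The definition is modeled on a theorem of Pasynkov \cite{Pasynkov75}: if a map $\pi$ between finite-dimensional compacta has fibers of dimension at most $k$, then $(g,\pi)$ is light for some $g$ with values in $\bR^k$. Levin \cite{Levin96} showed that $\bR^{k+1}$ suffices for arbitrary compacta. Theorem \ref{comparison} can be read as a dynamical version of these results.

\begin{proposition}\label{basic}
\begin{enumerate}
\item $\Ldim_\eps(X|Y,\rho)\le\Wdim_\eps(X|Y,\rho)$, with equality when $Y$ is a point. Hence $\mdimL(X|Y)\le\mdim(X|Y)$, and $\mdimL(X|Y)=\mdim(X)$ when $Y$ is a point.
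\item $\mdimL(X\times_YY'|Y')\le\mdimL(X|Y)$ for every extension $Y'$ of $Y$. Equality holds if $Y'=Y\times Z$ for a dynamical system $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For the inequality, compose $f\colon X\to P$ with a light map $P\to\bR^{\dim P}$. Conversely, let $g\colon X\to\bR^k$ be $(\rho,\eps)$-light. By (D1) there is a map from $X$ onto a compactum $M'$ with $\dim M'\le k$ whose fibers have diameter less than $\eps$. Compose it with a canonical map to the nerve of a sufficiently fine open cover of $M'$ of multiplicity at most $k+1$.

(2) Use the maximum metric on $X\times_YY'$ and compose $g$ with the projection to $X$. For the reverse inequality when $Y'=Y\times Z$, restrict a map defined on $X\times Z$ to one slice $X\times\{z\}$.
\end{proof}

\subsection{Thickened fibers}
For a map $q\colon Y\to\bR^m$ and $\eta>0$, put
$$X_{q,\eta}:=\{(x,t)\in X\times\bR^m:\|t-q(\pi(x))\|\le\eta\}.$$
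We regard $\rho$ as a pseudometric on this compactum through the coordinate $x$.

\begin{definition}
Let $\Tdim_\eps(X|Y,\rho)$ be the least $k\ge0$ for which there are $m\ge0$, $q\colon Y\to\bR^m$ and $\eta>0$ with the following property. For every $\delta>0$ there is a $(\rho,\eps)$-light map $\phi$ from $X_{q,\eta}$ to a compactum of dimension at most $m+k$, such that the coordinate $t$ has oscillation less than $\delta$ on every connected subset of a fiber of $\phi$.
\end{definition}

Taking $m=0$ shows that this number is finite. The integer $m$ may be far larger than $k$. The point of the next proposition is that this does no harm.

\begin{proposition}\label{recycling}
For every factor map $\pi\colon X\to Y$ and every $\eps>0$,
$$\lim_F\frac{\Ldim_\eps(X|Y,\rho_F)}{|F|}\le\varliminf_F\frac{\Tdim_\eps(X|Y,\rho_F)}{|F|}.$$
\end{proposition}

\begin{proof}
Fix $F$, and let $m,q,\eta$ witness $k=\Tdim_\eps(X|Y,\rho_F)$.

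\smallskip
{\it Step 1. For every $\delta>0$ there is a $(\rho_F,\eps)$-light map $(g,h)\colon X_{q,\eta}\to\bR^k\times\bR^m$ with $\|h(x,t)-t\|\le\delta$ everywhere.}

Take $\phi$ as in the definition for $\delta/2$, and let $\mu\colon X_{q,\eta}\to M'$ be the quotient map from (D1). Then $\dim M'\le m+k$. Each point of $M'$ has a neighborhood on whose preimage $t$ has oscillation less than $\delta/2$. A partition of unity therefore gives $\bar t\colon M'\to\bR^m$ with $\|\bar t(\mu(x,t))-t\|\le\delta/2$. By (D2) there is a light map $(\bar g,\bar h)\colon M'\to\bR^k\times\bR^m$ with $\|\bar h-\bar t\|\le\delta/2$. Put $(g,h)=(\bar g,\bar h)\circ\mu$. A connected set on which $(g,h)$ is constant lies in one fiber of $\mu$, so its $\rho_F$-diameter is less than $\eps$.

\smallskip
{\it Step 2. For every $D=\{c_1,\dots,c_n\}\subseteq\Gamma$,}
\begin{equation}\label{reuse}
\Ldim_\eps(X|Y,\rho_{FD})\le k|D|+m.
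\end{equation}

Put $\delta_1=\eta/2$. Given $\delta_j$, take $(g_j,h_j)$ from Step 1 for $\delta_j$. By Lemma \ref{stability}, choose $0<\delta_{j+1}\le\delta_j/2$ such that
\begin{itemize}
\item[$(*)$] every connected $C\subseteq X_{q,\eta}$ on which $g_j$ is constant and with $\diam h_j(C)\le4\delta_{j+1}$ has $\rho_F$-diameter less than $\eps$.
\end{itemize}
Starting from $v_0=0$, define $w_j\colon X\to X_{q,\eta}$ and $v_j\colon X\to\bR^m$ for $1\le j\le n$ by
$$w_j(x)=\big(c_jx,\ q(c_j\pi(x))+v_{j-1}(x)\big),\qquad v_j(x)=h_j(w_j(x))-q(c_j\pi(x)).$$
Inductively $\|v_j-v_{j-1}\|\le\delta_j$. Hence $\|v_j\|\le\eta$, and $w_{j+1}$ does take values in $X_{q,\eta}$. Moreover $\|v_n-v_j\|\le2\delta_{j+1}$. Set
$$G=(g_1\circ w_1,\dots,g_n\circ w_n,v_n)\colon X\to\bR^{kn+m}.$$
Let $C\subseteq X$ be a connected set on which $G$ and $\pi$ are constant. On $C$, the map $h_j\circ w_j$ differs from $v_j$ by a constant, so it has oscillation at most $4\delta_{j+1}$. By $(*)$ applied to $w_j(C)$, the set $c_jC$ has $\rho_F$-diameter less than $\eps$. This holds for every $j$, which proves \eqref{reuse}.

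\smallskip
{\it Step 3.} Let $u$ exceed the right-hand side in the proposition, and let $\tau>0$. Apply Lemma \ref{tiling} to the family of all $F$ with $\Tdim_\eps(X|Y,\rho_F)\le u|F|$, which is closed under right translations. Let $m_j$ be the integer $m$ belonging to the tile $F_j$. For sufficiently invariant $A$, subadditivity and \eqref{reuse} give
$$\Ldim_\eps(X|Y,\rho_A)\le u(1+\tau)|A|+\sum_jm_j+\tau|A|\,\Ldim_\eps(X|Y,\rho).$$
The numbers $m_j$ do not depend on $A$. Divide by $|A|$, take the limit in $A$, and let $\tau\to0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We begin with an inequality for compositions.

\begin{proposition}\label{composition}
For factor maps $\pi\colon X\to Y$ and $\psi\colon Y\to Z$,
$$\mdimL(X|Z)\le\mdimL(Y|Z)+\mdimL(X|Y).$$
\end{proposition}

\begin{proof}
Fix compatible metrics $\rho$ on $X$ and $\rho'$ on $Y$. Let $\eps,\tau>0$ and $u>\mdimL(X|Y)$. Apply Lemma \ref{tiling} to the family of all $F$ with $\Ldim_\eps(X|Y,\rho_F)\le u|F|$. For each tile choose $g_j\colon X\to\bR^{k_j}$ such that $k_j\le u|F_j|$ and $(g_j,\pi)$ is $(\rho_{F_j},\eps)$-light. By Lemma \ref{stability} there is $\eta>0$ such that, for each $j$, every connected $C\subseteq X$ with $g_j$ constant on $C$ and $\diam(\pi(C),\rho')<\eta$ has $\rho_{F_j}$-diameter less than $\eps$.

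Let $A$ be sufficiently invariant. Choose $h\colon Y\to\bR^n$ with $n=\Ldim_\eta(Y|Z,\rho'_A)$ such that $(h,\psi)$ is $(\rho'_A,\eta)$-light. Let $C\subseteq X$ be a connected set on which $\psi\circ\pi$, $h\circ\pi$ and all the maps $x\mapsto g_j(cx)$, $c\in D_j$, are constant. Then $\pi(C)$ has $\rho'_A$-diameter less than $\eta$. Since $D_j\subseteq A$, the choice of $\eta$ applies to $cC$ for each $c\in D_j$. So $C$ has $\rho_{F_jc}$-diameter less than $\eps$. Accounting for the uncovered part of $A$, we get
$$\Ldim_\eps(X|Z,\rho_A)\le\Ldim_\eta(Y|Z,\rho'_A)+u(1+\tau)|A|+\tau|A|\,\Ldim_\eps(X|Z,\rho).$$
Divide by $|A|$, take the limit in $A$, and let $\tau\to0$ and then $\eps\to0$.
\end{proof}

For the equality we use two published results. Every countably infinite amenable group has an almost finite action on the Cantor set \cite[Theorem 4.2]{CJKMST18}. An extension of such an action whose mean dimension is less than $d/2$ embeds equivariantly in the shift on $([0,1]^{d+1})^\Gamma$ \cite{LS23}. Together they give the following.

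\begin{lemma}\label{embedding}
If $\mdim(Y)<\infty$, there are an action of $\Gamma$ on a Cantor set $Z$ and an integer $d\geq 1$ such that $Y\times Z$ embeds equivariantly in $([0,1]^d)^\Gamma$.
\end{lemma}

We also need a curve over an interval that contains arbitrarily fine zigzags. It is an elementary relative of the invertible maps used in dimension theory (see \cite{Dranishnikov84}).

\begin{lemma}\label{curve}
There are a compactum $J$ with $\dim J\le1$ and maps $\gamma\colon J\to[-1,2]$ and $\omega\colon J\to[0,1]$ with the following properties.
\begin{enumerate}
\item Every fiber of $\gamma$ contains an arc that $\omega$ maps homeomorphically onto $[0,1]$.
\item For every integer $l\ge1$ there is $\lambda_l\colon[-1,2]\to J$ such that $\gamma\circ\lambda_l$ is the identity and $\omega\circ\lambda_l$ takes the values $0$ and $1$ alternately at the points of $l^{-1}\bZ$.
\end{enumerate}
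\end{lemma}

\begin{proof}
Let $\gamma_0$ map the Cantor set $\cC$ onto $[-1,2]$. Let $J$ be the join $\cC*\cC$, that is, the quotient of $\cC\times\cC\times[0,1]$ by the relations $(a,b,0)\sim(a,b',0)$ and $(a,b,1)\sim(a',b,1)$. Put
$$\omega[a,b,s]=s,\qquad\gamma[a,b,s]=(1-s)\gamma_0(a)+s\gamma_0(b).$$
The map $\omega$ is light, so $\dim J\le1$. The arcs $s\mapsto[a,a,s]$ give (1). For (2), choose $a_i\in\cC$ with $\gamma_0(a_i)=i/l$. For $0\le s\le1$, let $\lambda_l((i+s)/l)$ be $[a_i,a_{i+1},s]$ if $i$ is even and $[a_{i+1},a_i,1-s]$ if $i$ is odd. These formulas agree at the common endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), take $Z$ to be a point in Proposition \ref{composition} and use Proposition \ref{basic}.

For (2), we may replace $X\to Y$ by $X\times Z\to Y\times Z$, with $Z$ as in Lemma \ref{embedding}. This does not change $\mdimL$, by Proposition \ref{basic}(2), and a base change of the new map is a base change of the old one. So assume that $Y$ is a subshift of $[0,1]^I$, where $I=\{1,\dots,d\}\times\Gamma$ and $(sy)_{(a,t)}=y_{(a,ts)}$. Define
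$$Y':=\{z\in J^I:(\gamma(z_i))_{i\in I}\in Y\}.$$
This is an extension of $Y$, and
$$X':=X\times_YY'=\{(x,z)\in X\times J^I:\gamma(z_i)=\pi(x)_i\text{ for all }i\in I\}.$$
Write $I_F=\{1,\dots,d\}\times F$ and $\omega_F(z,z')=\max_{i\in I_F}|\omega(z_i)-\omega(z_i')|$.

The mean dimension of a subshift is at most the dimension of its alphabet, so $\mdim(Y')\le\dim J^d\le d$. By Lemma \ref{curve}(1), each fiber of $Y'\to Y$ contains a cube that is isometric, for $\omega_F$, to $([0,1]^{I_F},\|\cdot\|)$. By Lebesgue's covering theorem, $\Wdim_1$ of this cube is $d|F|$. Hence $\mdim(Y')=d$. In view of (1), it remains to prove
\begin{equation}\label{goal}
d+\mdimL(X|Y)\le\mdim(X').
\end{equation}

Let $u>\mdim(X')$ and $\eps>0$. On $X\times J^I$ consider the pseudometrics $\theta_F=\max\{\rho_F/\eps,\omega_F\}$. Some compatible metric dominates $\theta_{\{e_\Gamma\}}$. So by Proposition \ref{basic}(1), for every sufficiently invariant $F$ there is a $(\theta_F,1)$-light map $\phi\colon X'\to\bR^n$ with $n\le u|F|$. The space $X'$ also contains the cubes above, so $n\ge d|F|$.

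Extend $\phi$ continuously to $X\times J^I$. As $\eta$ decreases to $0$, the compacta
$$M_\eta=\{(x,z)\in X\times J^I:|\gamma(z_i)-\pi(x)_i|\le\eta\text{ for all }i\in I\}$$
decrease to $X'$. By Lemma \ref{stability}, $\phi$ is $(\theta_F,1)$-light on $M_\eta$ for some $0<\eta\le1$. Let $q\colon Y\to\bR^{I_F}$ be the coordinate projection. For $l\ge1$ define $\Lambda_l\colon X_{q,\eta}\to M_\eta$ by $\Lambda_l(x,t)=(x,z)$, where
$$z_i=\lambda_l(t_i)\quad(i\in I_F),\qquad z_i=\lambda_l(\pi(x)_i)\quad(i\notin I_F).$$

Let $C$ be a connected subset of a fiber of $\phi\circ\Lambda_l$. Then $\Lambda_l(C)$ has $\theta_F$-diameter less than $1$. So $C$ has $\rho_F$-diameter less than $\eps$. Also, for $i\in I_F$, the function $\omega(\lambda_l(t_i))$ does not take both values $0$ and $1$ on $C$. The interval $t_i(C)$ therefore contains at most one point of $l^{-1}\bZ$, and its length is at most $2/l$. Since $l$ is arbitrary while $q$ and $\eta$ are fixed,
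$$\Tdim_\eps(X|Y,\rho_F)\le n-d|F|\le(u-d)|F|.$$
Proposition \ref{recycling} now gives $\mdimL(X|Y)\le u-d$, and \eqref{goal} follows.
\end{proof}

\section{Conditional mean Hausdorff dimension}

In this section we prove Theorem \ref{comparison}. Let $N_\eps(E,\rho)$ be the largest cardinality of a subset of $E$ whose points are at mutual distance at least $\eps$. The conditional metric mean dimension is \cite[Definition 4.1]{Liang22}
$$\mdimM(X|Y,\rho)=\varliminf_{\eps\to0}\varlimsup_F\frac{\log\max_{y}N_\eps(\pi^{-1}(y),\rho_F)}{|F|\,|\log\eps|}.$$
For $0<r<1$, let $\dim_{\rm H}(E,\rho,r)$ be the infimum of all $u>0$ such that $E$ has a countable cover by sets $E_n$ of diameter less than $r$ with $\sum_n(\diam E_n)^u<1$ (compare \cite{LT19}). This number can only increase as $r$ decreases.

\begin{definition}
The {\it conditional mean Hausdorff dimension} of a factor map $\pi\colon X\to Y$ with respect to $\rho$ is
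$$\mdimH(X|Y,\rho):=\lim_{r\to0}\varliminf_F\frac{\sup_{y\in Y}\dim_{\rm H}(\pi^{-1}(y),\rho_F,r)}{|F|}.$$
\end{definition}

The $\eps$-balls around a maximal $\eps$-separated set form a cover. So for small $\eps$ we have $\dim_{\rm H}(E,\rho_F,3\eps)\le\log N_\eps(E,\rho_F)/|\log2\eps|$, and hence
\begin{equation}\label{HM}
\mdimH(X|Y,\rho)\le\mdimM(X|Y,\rho).
\end{equation}

\subsection{Descent in families}
The next lemma is a parametrized form of a familiar principle of Morse theory: critical points of large index do not obstruct low-dimensional families. Gradients and Hessians are taken in the variable $\xi$, and in this subsection $\langle\cdot,\cdot\rangle$ and unit vectors are Euclidean.

\begin{lemma}\label{descent}
Let $P$ be a compactum with $\dim P\le j$. Let $\Phi\colon P\times\bR^N\to\bR$ have continuous and bounded $\xi$-derivatives of orders $0$ to $3$. Let $a<a'$ and $\kappa>0$. Suppose that $\nabla^2\Phi$ has at least $j+2$ eigenvalues $\le-2\kappa$, counted with multiplicity, wherever $\Phi\ge a$. Then for every map $\xi\colon P\to\bR^N$ there is a map $\xi'\colon P\to\bR^N$ such that $\Phi(p,\xi'(p))\le a'$ for all $p$, and $\xi'(p)=\xi(p)$ whenever $\Phi(p,\xi(p))\le a$.
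\end{lemma}

\begin{proof}
Put $a''=(a+a')/2$. Choose $s_0>0$ so that the remainder in the second-order Taylor expansion of $\Phi$ is at most $\kappa s^2/4$ for all steps of length $s\le s_0$. Choose $R>0$ with $1/(2R)\le\min\{a'-a'',\kappa s_0^2/8\}$. These constants do not depend on the map $\xi$.

Write $\Phi(p)$, $b(p)$ and $H(p)$ for the value, gradient and Hessian at $(p,\xi(p))$. Let $P'=\{p:\Phi(p)\ge a\}$. On $P'$, the matrix $H'=H+R\,bb^{T}$ has at least $j+1$ eigenvalues $\le-2\kappa$, since it agrees with $H$ as a quadratic form on $b^\perp$. Let $B=\chi(H')$, where $\chi(s)=\max\{0,-\kappa-s\}$. Then $B$ is continuous on $P'$ and has rank at least $j+1$. Every unit vector $v$ in its range satisfies $\langle H'v,v\rangle\le-\kappa$.

We claim that some map $w\colon P'\to\bR^N$ has $Bw\ne0$ everywhere. Each point of $P'$ has a closed neighborhood $U$ on which a fixed set of $j+1$ rows of $B$ forms a surjective matrix $B_U$. This matrix has a continuous right inverse $T$. Given $w$, (D3) provides an arbitrarily small $e\colon U\to\bR^{j+1}$ such that $B_Uw+e$ omits $0$. Adding a small extension of $Te$ to $w$, we see that the maps $w$ with $Bw\ne0$ on $U$ are dense in $C(P',\bR^N)$. They also form an open set. Finitely many sets $U$ cover $P'$, which proves the claim.

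Let $v$ be the unit vector in the direction of $Bw$, and put $c=\langle b,v\rangle$. Then $\langle Hv,v\rangle\le-\kappa-Rc^2$. For $p\in P'$ and $0\le s\le s_0$ we obtain
$$\Phi(p,\xi(p)+sv(p))\le\Phi(p)+sc-\frac{s^2}{2}(\kappa+Rc^2)+\frac{\kappa s^2}{4}\le\Phi(p)+\frac1{2R}-\frac{\kappa s^2}{4}.$$
Take $s=s(p)=s_0\min\{1,(\Phi(p)-a)/(a''-a)\}$ on $P'$. Replace $\xi$ by $\xi+sv$ on $P'$ and keep it elsewhere. The new map is continuous, and it agrees with $\xi$ where $\Phi(p)\le a$. The new value of $\Phi$ is at most $a'$ where $\Phi(p)\le a''$, and at most $\Phi(p)-\kappa s_0^2/8$ elsewhere. Since $\Phi$ is bounded, finitely many repetitions give $\xi'$.
\end{proof}

\subsection{Avoiding small sets}
We apply Lemma \ref{descent} to periodic analogues of Riesz kernels. The partial trace inequality \eqref{trace} below is of the kind used in the potential theory of Harvey and Lawson \cite{HL13}. It is useful here because it is linear, so kernels of different scales can be added. By a cube of center $z$ and radius $d$ we mean the set $\{z':\|z'-z\|<d\}$.

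\begin{proposition}\label{avoidance}
Let $N\ge1$, $\alpha,\beta>0$, and let $k\ge2\beta+3+3\alpha N$ be an integer. Let $P_0\subseteq\dots\subseteq P_m=P$ be compacta with $\dim P_j\le j$, and let $\Omega\subseteq P\times\bR^N$ be compact. Suppose that each slice $\Omega_p\subseteq\bR^N$ is covered by finitely many cubes whose radii satisfy
$$\sum d^{2\beta}\le\alpha^\beta w,\qquad\text{where }w:=2^{-N-\beta-3}.$$
Then there is a map $\xi\colon P\to\bR^N$ such that, for all $j$, $p\in P_j$ and $z\in\Omega_p$,
$$\#\{i:\sin(\xi_i(p)-z_i)=0\}<j+k.$$
\end{proposition}

\begin{proof}
For a cube $Q$ with center $z$ and radius $d$, and for $S\subseteq\{1,\dots,N\}$, put
$$\sigma(\xi)=Nd^2+\sum_{i\in S}\sin^2(\xi_i-z_i),\qquad\varphi_{Q,S}=\Big(\frac{Nd^2}{\sigma}\Big)^\beta.$$
Let $|S|=j+k$, and let $\Pi$ be an orthogonal projection of $\bR^N$ of rank $N-j-1$. Its diagonal entries lie in $[0,1]$, and $\sum_{i\in S}\Pi_{ii}\ge k-1$. Therefore
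$$\tr(\Pi\nabla^2\sigma)=\sum_{i\in S}\Pi_{ii}\big(2-4\sin^2(\xi_i-z_i)\big)\ge2(k-1)-4\sigma.$$
Also $\langle\nabla\sigma,\nabla\sigma\rangle\le4\sigma$. Writing $\varphi=\varphi_{Q,S}$, we have
$$\nabla^2\varphi=\frac{\beta\varphi}{\sigma}\Big((\beta+1)\frac{\nabla\sigma\nabla\sigma^T}{\sigma}-\nabla^2\sigma\Big),$$
and so
$$\tr(\Pi\nabla^2\varphi)\le\frac{\beta\varphi}{\sigma}\big(4(\beta+1)-2(k-1)+4\sigma\big)\le\beta\varphi\Big(4-\frac{6\alpha N}{\sigma}\Big).$$
If $\sigma\le\alpha N$, this is at most $-2\beta\varphi$. If $\sigma>\alpha N$, it is at most $4\beta\varphi$, and $\varphi\le(d^2/\alpha)^\beta$. In both cases
\begin{equation}\label{trace}
\tr(\Pi\nabla^2\varphi)\le-2\beta\varphi+6\beta(d^2/\alpha)^\beta.
\end{equation}

Since $\Omega$ is compact, cubes covering one slice also cover all nearby slices. So there are a finite partition of unity $\{\psi_\nu\}$ on $P$ and finite families $\cQ_\nu$ of cubes, each satisfying the assumed bound, such that $\cQ_\nu$ covers $\Omega_p$ whenever $\psi_\nu(p)>0$. For $j+k\le N$ define
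$$\Phi_j(p,\xi)=\sum_\nu\psi_\nu(p)\sum_{Q\in\cQ_\nu}\binom{N}{j+k}^{-1}\sum_{|S|=j+k}\varphi_{Q,S}(\xi),$$
and put $\Phi_j=0$ for $j+k>N$. These functions have three properties.

(a) $\Phi_{j+1}\le\Phi_j$. Indeed, $\varphi_{Q,S}$ decreases when $S$ is enlarged, and we average over $S$.

(b) Where $\Phi_j\ge4w$, its Hessian has at least $j+2$ eigenvalues $\le-2\beta w/N$. Indeed, \eqref{trace} gives $\tr(\Pi\nabla^2\Phi_j)\le-2\beta\Phi_j+6\beta w\le-2\beta w$ there. Take for $\Pi$ the projection onto the span of eigenvectors for the $N-j-1$ largest eigenvalues. The least of these eigenvalues is then at most $-2\beta w/N$.

(c) If some $z'\in\Omega_p$ satisfies $\sin(\xi_i-z_i')=0$ for all $i$ in a set $S$ of size $j+k$, then $\Phi_j(p,\xi)\ge8w$. Indeed, for each $\nu$ with $\psi_\nu(p)>0$, some $Q\in\cQ_\nu$ contains $z'$. For this cube $\sigma(\xi)\le2Nd^2$, so $\varphi_{Q,S}(\xi)\ge2^{-\beta}$. The binomial coefficient is at most $2^N$.

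Choose $4w=a_{-1}<a_0<\dots<a_m<8w$ and put $P_{-1}=\emptyset$. We define $\xi$ successively on $P_0,\dots,P_m$ so that $\Phi_j(p,\xi(p))\le a_j$ on $P_j$. Given $\xi$ on $P_{j-1}$, extend it continuously to $P_j$. By (a), $\Phi_j(p,\xi(p))\le a_{j-1}$ on $P_{j-1}$. By (b), Lemma \ref{descent} applies on $P_j$ with $a=a_{j-1}$ and $a'=a_j$. It gives the required bound without changing $\xi$ on $P_{j-1}$. Now (c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
By Proposition \ref{basic} and \eqref{HM}, only $\mdimL(X|Y)\le\mdimH(X|Y,\rho)$ remains to be proved. By Proposition \ref{recycling}, it suffices to show for each $0<\eps<1$ that
\begin{equation}\label{TH}
\varliminf_F\frac{\Tdim_\eps(X|Y,\rho_F)}{|F|}\le\mdimH(X|Y,\rho).
\end{equation}

Let $x_1,\dots,x_b$ be $\eps/4$-dense in $X$, and put $L=12/\eps$. Choose $L$-Lipschitz functions $f_a\colon X\to[-1,2]$ equal to $-1$ where $\rho(x,x_a)\le\eps/4$ and to $2$ where $\rho(x,x_a)\ge\eps/2$. For $F\in\cF(\Gamma)$, put $N=b|F|$ and
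$$f(x)=(f_a(sx))_{1\le a\le b,\ s\in F}\in\bR^N.$$
This map is $L$-Lipschitz for $\rho_F$. If no coordinate of $f$ takes both values $-1$ and $2$ on a set, then that set has $\rho_F$-diameter at most $3\eps/4$. In particular $\Tdim_\eps(X|Y,\rho_F)\le b|F|$, so we may assume $\mdimH(X|Y,\rho)<b$.

Fix $u$ with $\mdimH(X|Y,\rho)<u<b$, and fix $0<\alpha<1$. Choose $0<r<1$ with $r^\alpha\le\alpha/(64L^2)$. Every $\cB(K,\delta)$ contains a set $F$ with
$$\sup_y\dim_{\rm H}(\pi^{-1}(y),\rho_F,r)<u|F|.$$
Fix such an $F$, and put $\beta=(u|F|+\alpha N)/2\le N$ and $k=\lceil2\beta+3+3\alpha N\rceil$. We will show that
\begin{equation}\label{Tbound}
\Tdim_\eps(X|Y,\rho_F)\le k.
\end{equation}
Since $k\le(u+4\alpha b)|F|+4$, this gives \eqref{TH} on letting $\alpha\to0$ and $u\to\mdimH(X|Y,\rho)$.

By slightly enlarging the covering sets and using compactness, we can cover each fiber $\pi^{-1}(y)$ by finitely many open $\rho_F$-balls with radii $d_n<r$ and $\sum_nd_n^{u|F|}<1$. The same balls cover $\pi^{-1}(V_y)$ for some open neighborhood $V_y$ of $y$. Choose $q\colon Y\to\bR^m$ and $\eta>0$ such that each set $\{y':\|q(y')-t\|\le\eta\}$, $t\in\bR^m$, lies in some $V_y$. For instance, take $4\eta$ less than a Lebesgue number of $\{V_y\}$, and let $q$ list the distances to the points of a finite $\eta$-dense subset of $Y$.

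Let $\delta>0$. Let $P$ be the projection of $X_{q,\eta}$ to $\bR^m$. Let $P_j$ consist of the points of $P$ with at least $m-j$ coordinates in $\delta\bZ$, so that $\dim P_j\le j$. Put
$$\Omega=\{(t,z):\text{there is }(x,t)\in X_{q,\eta}\text{ with }|z_i|=|f(x)_i|\text{ for all }i\}.$$
Each slice $\Omega_t$ is covered by $2^N$ cubes of radius $Ld_n$ for each ball in one of the covers above. We have
$$2^N\sum_n(Ld_n)^{2\beta}\le(2L^2r^\alpha)^N\le(\alpha/32)^N\le\alpha^\beta2^{-N-\beta-3}.$$
So Proposition \ref{avoidance} provides a map $\xi\colon P\to\bR^N$. Put $\zeta_i(t)=\arcsin|\sin\xi_i(t)|\in[0,2)$. If $f(x)_i=\zeta_i(t)$, then
$$\sin(\xi_i(t)-f(x)_i)\,\sin(\xi_i(t)+f(x)_i)=\sin^2\xi_i(t)-\sin^2f(x)_i=0.$$
The set $\Omega_t$ is invariant under sign changes of the coordinates. Hence, for $(x,t)\in X_{q,\eta}$ with $t\in P_j$, fewer than $j+k$ indices $i$ satisfy $f(x)_i=\zeta_i(t)$.

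Consider the following $N+m$ functions on $X_{q,\eta}$:
$$f(x)_i-\zeta_i(t)\quad(1\le i\le N),\qquad\chi(t_l)\quad(1\le l\le m),$$
where $\chi$ is a sine function with zero set $\delta\bZ$. If exactly $m-j$ of the latter vanish at a point, then $t\in P_j$. So at most $m+k$ of all these functions vanish at any point. By compactness there is $\kappa>0$ such that, at any point, at most $m+k$ of them have absolute value less than $\kappa$. Truncating each function to $[-\kappa,\kappa]$, we obtain a map $\phi$ from $X_{q,\eta}$ to the $(m+k)$-skeleton of the cube $[-\kappa,\kappa]^{N+m}$.

On a fiber of $\phi$, each of the $N+m$ functions is everywhere positive, everywhere negative, or zero. Since $-1<\zeta_i<2$, no coordinate of $f$ takes both values $-1$ and $2$ there, so the fiber has $\rho_F$-diameter less than $\eps$. On a connected subset of a fiber, each $t_l$ has oscillation at most $\delta$. As $\delta$ is arbitrary, \eqref{Tbound} follows.
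\end{proof}

Corollary \ref{Hausdorff Hurewicz} is immediate from Theorems \ref{main} and \ref{comparison}.

\section{Examples}

Liang asked whether $\mdim(X|Y)\le\mdimM(X|Y,\rho)$ always holds \cite[Question 4.4]{Liang22}. It does not, although by Theorem \ref{comparison} the inequality becomes true when $\mdim(X|Y)$ is replaced by $\mdimL(X|Y)$.

\begin{example}\label{antipodal}
Let $X=([-1,1]^n)^\Gamma$ with the shift action, and let $Y$ be its quotient by the involution $x\mapsto-x$. Every fiber has at most two points. So $\mdimL(X|Y)=0$, and $\mdimM(X|Y,\rho)=0$ for every compatible metric $\rho$. We claim that $\mdim(X|Y)\ge n/2$.

Take $\rho$ with $\rho(x,x')\ge\|x_{e_\Gamma}-x'_{e_\Gamma}\|$, and let $f\colon X\to P$ realize $k=\Wdim_1(X|Y,\rho_F)$. The points $x$ supported on $F$ with $\max_{s\in F}\|x_s\|=1$ form a sphere of dimension $n|F|-1$. On this sphere $\rho_F(x,-x)\ge2$, so $f(x)\ne f(-x)$. Since $P$ embeds in $\bR^{2k+1}$, the Borsuk--Ulam theorem gives $2k+1\ge n|F|$. This proves the claim. With the Hilbert cube as alphabet, the same argument gives $\mdim(X|Y)=\infty$.
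\end{example}

The next example improves on \eqref{Liang} and \eqref{HOST} simultaneously. Its second factor is the standard shift on which metric mean dimension overestimates, studied in \cite{LT18}.

\begin{example}\label{both}
Let $\Gamma=\bZ$ and $E=\{0\}\cup\{1/n:n\ge1\}$. Let $X=([-1,1]\times E)^\bZ$, with $\rho(x,x')=\sup_n2^{-|n|}\|x_n-x_n'\|$. Let $Y=[-1,1]^\bZ/\{\pm1\}$, and let $\pi$ be the natural map. We have $\mdim(X)=1$. Also $\mdim(Y)\le1$, because $[-1,1]^F/\{\pm1\}$ is a polyhedron of dimension $|F|$. The map $\pi$ is light, so $\mdimL(X|Y)=0$. Thus $\mdim(Y)=1$, and the inequality in Theorem \ref{main}(1) is an equality.

The argument of Example \ref{antipodal} gives $\mdim(X|Y)\ge1/2$. The set $E$ contains an $\eps$-separated subset of size comparable to $\eps^{-1/2}$, so $\mdimM(X|Y,\rho)\ge1/2$. Hence the right-hand sides of \eqref{Liang} and \eqref{HOST} are both at least $3/2$.

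Finally, $\mdimH(X|Y,\rho)=0$, so Corollary \ref{Hausdorff Hurewicz} is also exact here. To see this, fix an integer $l\ge2$ and $0<r_0<1/3$. Put $r_i=r_{i-1}^l$ for $1\le i\le l$, and choose $n_0$ with $2^{-n_0}<r_l$. Let $F=\{1,\dots,n\}$ and $W=\{1-n_0,\dots,n+n_0\}$. For each $z\in E^\bZ$ there is $i$ such that at most $|W|/l$ of the coordinates of $z$ in $W$ lie in $[r_i,r_{i-1})$. For each coordinate in $W$, record whether it lies in $[0,r_i)$, $[r_i,r_{i-1})$ or $[r_{i-1},1]$, and in the last two cases record its value. This covers the points $z$ belonging to $i$ by at most
$$3^{|W|}r_{i-1}^{-|W|}r_i^{-|W|/l}=\big(3r_i^{-2/l}\big)^{|W|}$$
sets of $\rho_F$-diameter at most $r_i$. Each fiber of $\pi$ consists of at most two copies of $E^\bZ$. So it has a cover whose diameters, raised to the power $3|W|/l$, sum to at most $2l(3r_0)^{|W|}$. This is less than $1$ for large $n$. As $r_0$ can be arbitrarily small, $\mdimH(X|Y,\rho)\le3/l$ for every $l$.
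\end{example}

The metric bounds depend on $\rho$, and the gap in Example \ref{both} is for one particular metric. We do not know whether a gap can persist for all metrics.

\begin{question}
Does $\mdimL(X|Y)=\inf_\rho\mdimM(X|Y,\rho)$ hold for every factor map?
\end{question}

When $Y$ is a point, this is a form of \cite[Problem 1.6]{LT19}.

\begin{thebibliography}{99}

\bibitem{CJKMST18} C. T. Conley, S. C. Jackson, D. Kerr, A. S. Marks, B. Seward and R. D. Tucker-Drob, F{\o}lner tilings for actions of amenable groups, {\it Math. Ann.} 371 (2018), 663--683.

\bibitem{Dranishnikov84} A. N. Dranishnikov, Absolute extensors in dimension $n$ and dimension-raising $n$-soft maps, {\it Russian Math. Surveys} 39 (1984), no. 5, 63--111.

\bibitem{Gromov99} M. Gromov, Topological invariants of dynamical systems and spaces of holomorphic maps: I, {\it Math. Phys. Anal. Geom.} 2 (1999), 323--415.

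\bibitem{HL13} F. R. Harvey and H. B. Lawson, $p$-convexity, $p$-plurisubharmonicity and the Levi problem, {\it Indiana Univ. Math. J.} 62 (2013), 149--169.

\bibitem{HOST26} Q. Huo, K. Ouyang, R. Shi and M. Tsukamoto, Waist inequality and a Hurewicz-type theorem for mean dimension, arXiv:2611.22390.

\bibitem{Hurewicz33} W. Hurewicz, \"Uber Abbildungen von endlichdimensionalen R\"aumen auf Teilmengen Cartesischer R\"aume, {\it Sitzungsber. Preuss. Akad. Wiss.} (1933), 754--768.

\bibitem{HW41} W. Hurewicz and H. Wallman, {\it Dimension Theory}, Princeton University Press, 1941.

\bibitem{KL16} D. Kerr and H. Li, {\it Ergodic Theory: Independence and Dichotomies}, Springer, 2016.

\bibitem{LS23} E. Lanckriet and G. Szab\'o, On embeddings of extensions of almost finite actions into cubical shifts, {\it Colloq. Math.} (2023); arXiv:2202.10198.

\bibitem{Levin96} M. Levin, Bing maps and finite-dimensional maps, {\it Fund. Math.} 151 (1996), 47--52.

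\bibitem{Liang22} B. Liang, Conditional mean dimension, {\it Ergodic Theory Dynam. Systems} 42 (2022); arXiv:2001.02603.

\bibitem{LT18} E. Lindenstrauss and M. Tsukamoto, From rate distortion theory to metric mean dimension: variational principle, {\it IEEE Trans. Inform. Theory} 64 (2018), 3590--3609.

\bibitem{LT19} E. Lindenstrauss and M. Tsukamoto, Double variational principle for mean dimension, {\it Geom. Funct. Anal.} 29 (2019), 1048--1109.

\bibitem{LW00} E. Lindenstrauss and B. Weiss, Mean topological dimension, {\it Israel J. Math.} 115 (2000), 1--24.

\bibitem{OW87} D. S. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, {\it J. Analyse Math.} 48 (1987), 1--141.

\bibitem{Pasynkov75} B. A. Pasynkov, On the dimension and geometry of mappings, {\it Dokl. Akad. Nauk SSSR} 221 (1975), 543--546.

\bibitem{Shi24} R. Shi, Lowering mean topological dimension, arXiv:2411.10749.

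\bibitem{ST23} R. Shi and M. Tsukamoto, Application of waist inequality to entropy and mean dimension, {\it Trans. Amer. Math. Soc.} 376 (2023); arXiv:2211.10158.

\bibitem{Tsukamoto08} M. Tsukamoto, Moduli space of Brody curves, energy and mean dimension, {\it Nagoya Math. J.} 192 (2008), 27--58.

\bibitem{Tsukamoto22} M. Tsukamoto, On an analogue of the Hurewicz theorem for mean dimension, preprint, 2022.

\bibitem{TsukamotoII} M. Tsukamoto, Application of waist inequality to entropy and mean dimension: II, preprint.

\end{thebibliography}

\end{document}
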